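\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ve}{\varepsilon}

\title{\textbf{An elementary proof of weak transcendental holomorphic Morse inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of Xiao, sharpened by Popovici, gives a numerical condition under which the difference of two nef classes contains a K\"ahler current. We prove it by Perron's method, with the optimal constant and under Xiao's hypothesis on the hermitian metric. The proof is short and self-contained. It solves no Monge-Amp\`ere equation and uses no duality argument.
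\end{abstract}
\tableofcontents

\section{Introduction}

Demailly's holomorphic Morse inequalities \cite{Dem85} produce sections of a line bundle from an integral of its curvature. A transcendental $(1,1)$-class has no sections, and one looks for positive currents instead. Boucksom, Demailly, P\u{a}un and Peternell formulated the expected statement, whose weak form is the following.

\begin{conjecture}\label{conj}
(\cite{BDPP13}) If two nef classes on a compact complex $n$-fold satisfy $\{\alpha\}^n-n\{\alpha\}^{n-1}\cdot\{\beta\}>0$, then $\{\alpha-\beta\}$ is big, and its volume is at least $\{\alpha\}^n-n\{\alpha\}^{n-1}\cdot\{\beta\}$.
\end{conjecture}

Throughout, manifolds are connected, $dd^c=i\partial\bar\partial$, and $\{\alpha\}$ is the Bott-Chern class of a smooth closed real $(1,1)$-form $\alpha$. Given a hermitian metric $\omega$, a class is \emph{nef} if for each $\ve>0$ it has a smooth representative $>-\ve\omega$. It is \emph{big} if it contains a \emph{K\"ahler current}, that is, a closed current $T\geq\ve\omega$ for some $\ve>0$.

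Building on an idea of Chiose \cite{Chi16}, Xiao proved the following result.

\begin{theorem}\label{xiao}
(\cite{Xia15}) Suppose that a compact complex $n$-fold has a hermitian metric $\omega$ with $\partial\bar\partial\omega^k=0$ for $1\leq k\leq n-1$. Then $\{\alpha-\beta\}$ is big whenever $\{\alpha\},\{\beta\}$ are nef and $\{\alpha\}^n>4n\{\alpha\}^{n-1}\cdot\{\beta\}$.
\end{theorem}

Popovici \cite{Pop16} replaced $4n$ by $n$ on K\"ahler manifolds, and Guedj and Lu \cite{GL22} extended this to manifolds with bounded Monge-Amp\`ere masses. Popovici's argument, presented also in \cite{Tos16}, is the simplest earlier proof that we know. Like Xiao's, it rests on two results. Lamari's duality lemma \cite{Lam99} reduces the problem to an inequality for each Gauduchon metric. That inequality is then proved by solving a Monge-Amp\`ere equation, with Yau's theorem \cite{Yau78} or its hermitian version by Tosatti and Weinkove \cite{TW10}. The volume bound in Conjecture \ref{conj} is due to Witt Nystr\"om \cite{WN19} on projective manifolds and to Tosatti \cite{Tos26} on K\"ahler manifolds, the latter again by duality and Yau's theorem. See \cite{LMMQ26} for the strong form of the conjecture.

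We prove the bigness statement with neither of these two ingredients.

\begin{theorem}\label{main}
Let $X$ be a compact complex $n$-fold, and let $\omega$ be a hermitian metric on $X$ with $\partial\bar\partial\omega^k=0$ for $1\leq k\leq n-1$. If $\{\alpha\},\{\beta\}$ are nef and
$$\{\alpha\}^n-n\{\alpha\}^{n-1}\cdot\{\beta\}>0,$$
then $\{\alpha-\beta\}$ contains a K\"ahler current.
\end{theorem}

This contains Theorem \ref{xiao}, since $\{\alpha\}^{n-1}\cdot\{\beta\}\geq0$ (Remark \ref{sign}). What is new is the proof. Beyond calculus, it needs only the first properties of plurisubharmonic (psh) functions and Rademacher's theorem that Lipschitz maps are differentiable almost everywhere.

\begin{remark}\label{three}
As in \cite{Xia15}, the condition $\partial\bar\partial\omega=0$ is enough when $n\leq3$ (see the appendix).
\end{remark}

The case $\beta=0$ gives an elementary proof of the theorem of Demailly and P\u{a}un \cite{DP04} that, on a compact K\"ahler manifold, a nef class with $\{\alpha\}^n>0$ is big. We also recover Xiao's corollary, with the constant $n$.

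\begin{corollary}\label{fujiki}
On a compact complex $n$-fold in the Fujiki class $\mathcal C$, if $\{\alpha\},\{\beta\}$ are nef and $\{\alpha\}^n>n\{\alpha\}^{n-1}\cdot\{\beta\}$, then $\{\alpha-\beta\}$ is big.
\end{corollary}

Here is the idea, for K\"ahler forms $\alpha,\beta$. Consider the smooth functions $u$ such that $\gamma=\alpha+dd^cu$ is positive everywhere and exceeds $\beta$ wherever $u\geq0$. If these functions get arbitrarily large, a normalized limit of them is the potential of a current $\geq\beta$. If not, their upper envelope cannot be pushed up anywhere. This means, in a weak sense, that its form $\gamma$ has at each point an eigenvalue $\leq1$ with respect to $\beta$. Hence $\gamma^n\leq n\gamma^{n-1}\wedge\beta$, and integration contradicts the hypothesis.

The techniques come from several sources. Pushing up an envelope is the usual step in Perron's method for viscosity solutions \cite{CIL92}. Harvey and Lawson \cite{HL11} developed this method on manifolds, and Gentili and Otiman \cite{GO26} apply it to a least-eigenvalue equation for a different purpose. The closest precedent for Lemma \ref{local} is the work of Guedj, Lu and Zeriahi \cite{GLZ19} on psh envelopes of viscosity supersolutions, where inf-convolutions are also used. The $C^{1,1}$ bound by translations goes back to Bedford and Taylor \cite{BT76}; see \cite{Ber09} for envelopes on $\mathbb C^n$. Lemma \ref{conv} is an easy case of a convergence theorem in \cite{BT82}, and we prove it by testing against negative psh functions, as in \cite{Ceg04}.

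Section 2 contains three lemmas, and Section 3 proves Theorem \ref{main} and Corollary \ref{fujiki}. The appendix proves Lemma \ref{conv} and Remark \ref{three}.

\section{Preliminaries}

We use the regularized maximum $M_\eta(u,v)=u+m(v-u)$, where $m$ is smooth and convex and $m(t)=\max(t,0)$ for $|t|\geq\eta$. It is nondecreasing in $u$ and $v$. It is at least $\max(u,v)$, with equality where $|u-v|\geq\eta$. With $\tau=m'(v-u)\in[0,1]$, we have
\begin{equation}\label{max}
dd^cM_\eta(u,v)\geq(1-\tau)\,dd^cu+\tau\,dd^cv .
\end{equation}
Moreover $M_\eta(u,v)\leq u+\eta$ where $\tau<1$, and $M_\eta(u,v)\leq v+\eta$ where $\tau>0$.

\begin{lemma}\label{basic}
Let $X$ be a compact complex $n$-fold.

(i) If $\omega$ is as in Theorem \ref{main}, then $\int_X(\alpha+s\omega)^{n-1}\wedge(\beta+t\omega)$ depends only on the real numbers $s,t$ and the classes $\{\alpha\},\{\beta\}$.

(ii) If $A$ is a smooth real $(1,1)$-form, any sequence of smooth functions $v_j$ with $A+dd^cv_j\geq0$ and $\sup_Xv_j=0$ has a subsequence converging in $L^1(X)$.
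\end{lemma}

\begin{proof}
(i) A change of representatives adds to the integrand terms of the form $\omega^k\wedge dd^c\sigma$ with $0\leq k\leq n-1$. These integrate to zero by Stokes' formula.

(ii) A sequence of psh functions on a ball that is uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ \cite[Theorem 3.2.12]{Hor94}. Apply this to $v_j+C|z|^2$, with $C$ large, on finitely many coordinate balls covering $X$. After extraction, the same alternative holds on all the balls, since $X$ is connected. The first is excluded by $\sup_Xv_j=0$.
\end{proof}

\begin{remark}\label{sign}
For nef classes, (i) gives $\int_X(\alpha+\ve\omega)^{n-1}\wedge(\beta+\ve\omega)>0$ for all $\ve>0$. Thus $\{\alpha\}^{n-1}\cdot\{\beta\}\geq0$.
\end{remark}

In the next two lemmas, $\Omega\subset\mathbb C^n$ is open and $b>0$ is a $(1,1)$-form with constant coefficients. If $f$ is $C^{1,1}$, then $dd^cf$ has locally bounded coefficients, and its powers are taken pointwise almost everywhere.

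\begin{lemma}\label{conv}
Let $(f_j)$ and $(g_j)$ be increasing sequences of $C^{1,1}$ psh functions on $\Omega$ with the same bounded pointwise limit. For $\chi\in C_c^\infty(\Omega)$ and $0\leq p\leq n$, the integrals $\int\chi\,(dd^cf_j)^p\wedge b^{n-p}$ and $\int\chi\,(dd^cg_j)^p\wedge b^{n-p}$ converge to the same finite limit.
\end{lemma}

The proof is one integration by parts, and is given in the appendix.

We say that $\varphi$ \emph{touches $f$ from below} at $x$ if $\varphi\leq f$ near $x$ and $\varphi(x)=f(x)$.

\begin{lemma}\label{local}
Let $f_j$ be smooth psh functions on $\Omega$ increasing to a bounded function $f$. Suppose that no smooth function $\varphi$ with $dd^c\varphi>b$ touches $f$ from below at any point. Then, for $0\leq\chi\in C_c^\infty(\Omega)$,
$$\lim_{j\to\infty}\int\chi\,\big((dd^cf_j)^n-n\,(dd^cf_j)^{n-1}\wedge b\big)\leq0 .$$
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\chi$ is supported in $D'$, where $D'\Subset D\Subset\Omega$ are balls centred at $0$. Choose $K,r>0$ such that $\ell=K(|z|-r)$ satisfies $\ell<f_1$ on $D'$ and $\ell>f$ near $\partial D$. Put $F_j=\max(f_j,\ell)$ on $D$ and $F_j=\ell$ outside $D$. Each $F_j$ is psh and Lipschitz on $\mathbb C^n$, say with constant $L_j$. The increasing limit $F$ of the $F_j$ is lower semicontinuous, bounded below, and equal to $f$ on $D'$. For $k\geq1$ define
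$$h_k(z)=\min_{y\in\mathbb C^n}\big(F(y)+k|y-z|^2\big),\qquad
w_k=\sup\{\psi\text{ psh on }\mathbb C^n:\ \psi\leq h_k\}.$$
The function $h_k-k|z|^2$ is a finite infimum of affine functions, so it is concave and continuous. Since $F_j-L_j^2/(4k)\leq h_k$, we have
$$F_j-L_j^2/(4k)\leq w_k\leq h_k\leq F .$$
So $w_k$ increases to $F$. Also $w_k$ is psh, because its upper semicontinuous regularization is psh and still lies below $h_k$.

\emph{The function $w=w_k$ is $C^{1,1}$.} For $a\in\mathbb C^n$, the psh function
$$\tfrac12\big(w(z+a)+w(z-a)\big)-k|a|^2$$
lies below $h_k$, by the concavity of $h_k-k|z|^2$. Hence it lies below $w$. The real Hessians of the mollifications of $w$ therefore have all eigenvalues $\leq2k$. Their traces are nonnegative, so they are uniformly bounded, and $w\in C^{1,1}$. By Rademacher's theorem, $w$ is twice differentiable almost everywhere.

\emph{For large $k$, the inequality $dd^cw>b$ fails at every point $z_0\in\operatorname{supp}\chi$ where $w$ is twice differentiable.} Suppose that it holds at $z_0$. Subtract a small multiple of $|z-z_0|^2$ from the second-order Taylor polynomial of $w$. This gives a polynomial $P$ with $dd^cP>b$, $P(z_0)=w(z_0)$, and $P<w$ on a punctured neighbourhood of $z_0$.

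If $w(z_0)<h_k(z_0)$, replace $w$ by $\max(w,P+\delta)$ on a small ball around $z_0$. For small $\delta>0$ the result is psh and lies below $h_k$, yet it exceeds $w$ at $z_0$. This is impossible. Hence
$$w(z_0)=h_k(z_0)=F(z_0+a)+k|a|^2$$
for some $a$. As $k|a|^2\leq\sup_{D'}f-\inf F$, we have $z_0+a\in D'$ once $k$ is large, independently of $z_0$. For $z$ near $z_0$ we then get
$$P(z)\leq w(z)\leq h_k(z)\leq f(z+a)+k|a|^2,$$
with equality at $z_0$. So $P(\,\cdot-a)-k|a|^2$ touches $f$ from below at $z_0+a$, contrary to the hypothesis.

Thus, almost everywhere on $\operatorname{supp}\chi$, the eigenvalues $0\leq\lambda_1\leq\dots\leq\lambda_n$ of $dd^cw_k$ with respect to $b$ satisfy $\lambda_1\leq1$. It follows that
$$(dd^cw_k)^n=\lambda_1\cdots\lambda_n\,b^n\leq\lambda_2\cdots\lambda_n\,b^n\leq n\,(dd^cw_k)^{n-1}\wedge b .$$
Integrate against $\chi$ and apply Lemma \ref{conv} on $D'$ to $(f_j)$ and $(w_k)$.
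\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\ve>0$ so small that
$$c:=\int_X(\alpha+\ve\omega)^n-n\int_X(\alpha+2\ve\omega)^{n-1}\wedge(\beta+3\ve\omega)>0 .$$
By Lemma \ref{basic}(i), $c$ does not depend on the representatives. Since the classes are nef, we may therefore assume that
$$A:=\alpha+\ve\omega>0,\qquad B:=\beta+2\ve\omega>0 .$$
Write $A_u=A+dd^cu$ and $\mu(u)=A_u^n-n(A_u+\ve\omega)^{n-1}\wedge(B+\ve\omega)$. By the same lemma,
\begin{equation}\label{mass}
\int_X\mu(u)=c>0\quad\text{for every smooth }u .
\end{equation}
Consider the family
$$\mathcal S=\big\{u\in C^\infty(X,\mathbb R):\ A_u>0\text{ on }X,\ \ A_u>B\text{ on }\{u\geq0\}\big\}.$$
It contains the negative constants.

\medskip\noindent
\textbf{Step 1: gluing.} \emph{Let $u\in\mathcal S$.}

\emph{(a) If $v\in\mathcal S$, some member of $\mathcal S$ is $\geq\max(u,v)$.}

\emph{(b) If $v$ is smooth near a closed coordinate ball $\overline U$, with $A_v>B$ on $\overline U$ and $v<u$ on $\partial U$, some member of $\mathcal S$ is $\geq v$ on $U$.}

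Take $w=M_\eta(u,v)$ with $\eta$ small. In case (b), $w=u$ near $\partial U$, and we extend $w$ by $u$. By compactness, we may assume that $A_u>B$ on $\{u\geq-\eta\}$, and likewise for $v$. By (\ref{max}), $A_w$ dominates a convex combination of $A_u$ and $A_v$, so $A_w>0$. At a point where $w\geq0$, each of $u,v$ that has nonzero weight in this combination is $\geq-\eta$. So $A_w>B$ there, and $w\in\mathcal S$.

\medskip\noindent
\textbf{Step 2: $\mathcal S$ is not uniformly bounded above.} Suppose that it is. Then $u=\sup_{v\in\mathcal S}v$ is a bounded function. For each rational $t$, countably many of the open sets $\{v>t\}$, $v\in\mathcal S$, cover $\{u>t\}$. So $u$ is the supremum of a countable subfamily. By (a), it is the pointwise limit of an increasing sequence $u_j\in\mathcal S$.

\emph{No smooth $v$ with $A_v>B$ touches $u$ from below.} Suppose that $v$ does so at $x$, and take a small coordinate ball $U=\{|z|<r\}$ centred at $x$. For small $\delta>0$, the function $v'=v+\delta(r^2/2-|z|^2)$ satisfies
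$$A_{v'}>B\ \text{ on }\overline U,\qquad v'<u\ \text{ on }\partial U,\qquad v'(x)>u(x).$$
By compactness, $v'<u_j$ on $\partial U$ for some $j$. Then (b) gives a member of $\mathcal S$ that exceeds $u$ at $x$, which is absurd.

Now fix any $x\in X$. In local coordinates, choose a real quadratic polynomial $q$ and a constant form $b$ such that $dd^cq=A+\frac13\ve\omega$ and $b=B+\frac23\ve\omega$ at $x$. On a neighbourhood $\Omega$ of $x$ we have
$$A<dd^cq<A+\ve\omega,\qquad B+dd^cq-A<b<B+\ve\omega .$$
The functions $f_j=u_j+q$ satisfy $0<A_{u_j}<dd^cf_j<A_{u_j}+\ve\omega$. So they are psh, and
$$\mu(u_j)\leq(dd^cf_j)^n-n\,(dd^cf_j)^{n-1}\wedge b\quad\text{on }\Omega .$$
If $dd^c\varphi>b$, then $A_{\varphi-q}>B$, so $\varphi$ cannot touch $\lim f_j=u+q$ from below. Lemma \ref{local} therefore gives $\limsup_j\int\chi\,\mu(u_j)\leq0$ for $0\leq\chi\in C_c^\infty(\Omega)$. Summing over a finite partition of unity, we get $\limsup_j\int_X\mu(u_j)\leq0$. This contradicts (\ref{mass}).

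\medskip\noindent
\textbf{Step 3: the K\"ahler current.} By Step 2, there are $v_j\in\mathcal S$ with $s_j=\sup_Xv_j\to+\infty$. By Lemma \ref{basic}(ii), we may assume that $v_j-s_j\to\psi$ in $L^1(X)$. The set $E_j=\{v_j<0\}$ has volume at most $\|v_j-s_j\|_{L^1}/s_j$, which tends to $0$. By the definition of $\mathcal S$,
$$A+dd^c(v_j-s_j)\geq(1-\mathbf 1_{E_j})\,B .$$
In the limit, $A+dd^c\psi\geq B$ as currents. In other words, $\alpha-\beta+dd^c\psi\geq\ve\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fujiki}]
Let $\pi:Y\to X$ be a modification with $Y$ K\"ahler, and let $\omega$ be a hermitian metric on $X$. Pullback by $\pi$ preserves nefness and intersection numbers. So Theorem \ref{main} gives a K\"ahler current $T\in\{\pi^*(\alpha-\beta)\}$. We have $T\geq\delta\pi^*\omega$ for some $\delta>0$. Hence $\pi_*T\geq\delta\omega$, and $\pi_*T\in\{\alpha-\beta\}$.
\end{proof}

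\section{Appendix}

\subsection{Proof of Lemma \ref{conv}}

\begin{proof}
We may assume that $p\geq1$ and that $\chi$ is supported in $D'$, where $D'\Subset D\Subset\Omega$ are balls centred at $0$. Subtract $1/j$ from $f_j$ and $g_j$, so that they lie strictly below their common limit. By compactness, each term of either sequence then lies, on $\overline D$, below some term of the other.

Choose $\rho=K(|z|^2-r^2)$ so that all the terms are $>\rho+1$ on $D'$ and $<\rho-1$ near $\partial D$. Replace $f_j,g_j$ by $M_1(f_j,\rho),M_1(g_j,\rho)$. They remain psh and $C^{1,1}$, keep their order relations, and are unchanged on $D'$. Now they all agree near $\partial D$.

Let $\xi$ be a smooth negative psh function near $\overline D$, and put
$$I(f)=\int_D\xi\,(dd^cf)^p\wedge b^{n-p}\leq0 .$$
If $f\leq g$ are two of our functions, Stokes' formula (valid for $C^{1,1}$ functions by mollification) gives
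$$I(g)-I(f)=\sum_{l=0}^{p-1}\int_D(g-f)\,dd^c\xi\wedge(dd^cf)^l\wedge(dd^cg)^{p-1-l}\wedge b^{n-p}\geq0 .$$
So $I(f_j)$ and $I(g_j)$ increase to the same finite limit. Finally, $\chi$ is the difference of two such functions $\xi$, namely $\chi+C(|z|^2-R^2)$ and $C(|z|^2-R^2)$ with $C,R$ large.
\end{proof}

\subsection{Proof of Remark \ref{three}}

\begin{proof}
Only $n=3$ needs an argument. In Section 3, the hypothesis on $\omega$ served only to bound $\int_X\mu(u)$ below by a positive constant for $u\in\mathcal S$.

Fix representatives $\alpha_0,\beta_0$ of the two classes. For $0<\ve\leq1$, choose $\alpha,\beta$ with $A,B>0$ as before. For $u\in\mathcal S$, write $\alpha+dd^cu=\alpha_0+dd^cv$ and $\beta=\beta_0+dd^cv'$, with $\sup_Xv=\sup_Xv'=0$. Since $\alpha_0+\omega+dd^cv>0$ and $\beta_0+2\omega+dd^cv'>0$, Lemma \ref{basic}(ii) bounds $v$ and $v'$ in $L^1$, uniformly in $u$ and $\ve$.

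Now expand $\int_X\mu(u)$ in powers of $\ve\omega$. As $\partial\bar\partial\omega=0$, the only terms that depend on $v$ or $v'$ are fixed multiples of $\ve^2\int_Xv\,dd^c(\omega^2)$ and $\ve^2\int_Xv'\,dd^c(\omega^2)$. Hence
$$\int_X\mu(u)=\{\alpha\}^3-3\{\alpha\}^2\cdot\{\beta\}+O(\ve)$$
uniformly in $u\in\mathcal S$. For small $\ve$ this is the required bound.
\end{proof}

\end{document}
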